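\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{qst}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\infsub}[1]{{[#1]^\omega}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}

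\newenvironment{claimproof}[1]{%
	\renewcommand{\qedsymbol}{{\tiny Claim #1} \(\square\)}%
	\begin{proof}[Proof of Claim #1]%
	}{%
	\end{proof}%
}

\title{The local Ramsey property and real determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZF+\DC_\R$ that if every set of reals lies in $L(\R)$, then there is a semiselective coideal $\HH$ for which some $\Sigma^1_2$ set is not $\HH$-Ramsey. Thus the local Ramsey property fails in Solovay's model and does not follow from $\AD$. Under $\AD^+$, we show that it is equivalent to the Axiom of Real Determinacy.
\end{abstract}

\maketitle

\section{Introduction}

Write $\infsub\omega$ for the space of infinite sets of natural numbers. An infinite set $Y$ is \emph{homogeneous} for $\XX\subseteq\infsub\omega$ if $\infsub Y$ is contained in $\XX$ or disjoint from it, and $\XX$ is \emph{Ramsey} if it has a homogeneous set. Can the homogeneous set be required to be large?

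Largeness is measured by a coideal $\HH$ on $\omega$. We call $\XX$ \emph{$\HH$-Ramsey} if every member of $\HH$ has a subset in $\HH$ which is homogeneous for $\XX$. Extending the theorems of Galvin--Prikry~\cite{GP} and Silver~\cite{Silver}, Mathias~\cite{Mathias} proved that analytic sets are $\HH$-Ramsey whenever $\HH$ is a \emph{happy family}, that is, a selective coideal. Farah~\cite{Farah} found the exact scope of this theory. The local form of Ellentuck's theorem holds for $\HH$ precisely when $\HH$ is \emph{semiselective} (Definition~\ref{def:semi}), and analytic sets are $\HH$-Ramsey for all such $\HH$.

These theorems exclude pathological objects. Say that $\HH$ has \emph{tall complement} if there is no infinite $X$ with $\infsub X\subseteq\HH$. Such a coideal is never $\HH$-Ramsey itself. The ideal generated by an infinite maximal almost disjoint (MAD) family and the finite sets is the complement of a happy family of this kind, and this is how Mathias showed that no infinite MAD family is analytic.

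One expects a regularity theorem for analytic sets to extend to all sets in Solovay's model and under determinacy. For MAD families and happy families this has been confirmed. T\"ornquist~\cite{Tornquist} proved that Solovay's model has no infinite MAD families. Neeman and Norwood~\cite{NN} proved that every set in that model is $\HH$-Ramsey for every happy family $\HH$ of the model, and that $\AD^+$ excludes infinite MAD families. Improving a theorem of Schrittesser and T\"ornquist~\cite{ST}, He, Luo and Zhang~\cite{HLZ} showed in $\ZF$ that the Ramsey property for all sets already excludes them, as Mathias had conjectured. This leads to the corresponding problem for the full class of coideals to which the theory applies. Let $\LR$, the \emph{local Ramsey property}, be the statement that every subset of $\infsub\omega$ is $\HH$-Ramsey for every semiselective coideal $\HH$.

\begin{qst}\label{qst:main}
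\phantom{a}
\begin{enumerate}[label=(\arabic*), font=\upshape]
\item Does $\LR$ hold in Solovay's model?
\item Which determinacy axioms imply $\LR$?
\end{enumerate}
\end{qst}

Here and below, Solovay's model is the $L(\R)$ of the L\'evy collapse of an inaccessible cardinal~\cite{Solovay}.

The earlier results point to a positive answer to (1). In $\ZFC$ with a supercompact cardinal, every set in $L(\R)$ is $\HH$-Ramsey for every coideal $\HH$ which is semiselective in the ambient universe~\cite{Farah}. Di Prisco, Mijares and Uzc\'ategui~\cite{DMU} assert the same conclusion after the L\'evy collapse of a weakly compact cardinal. They also characterize the $\HH$-Ramsey property by games on reals, which leads from the \emph{Axiom of Real Determinacy} $\AD_\R$ to $\LR$, as in Prikry's theorem~\cite{Prikry} for $\HH=\infsub\omega$. The coanalytic tall ideals constructed in~\cite{HMTU,CDU} satisfy only weaker partition properties.

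We show that the answer to (1) is negative, and that the failure occurs at the second projective level. As usual, $\DC_\R$ is dependent choice for relations on the reals.

\begin{thm}[$\ZF+\DC_\R$]\label{thm:first}
There is a $\Sigma^1_2$ coideal $\HH$ with tall complement such that, if every set of reals belongs to $L(\R)$, then $\HH$ is semiselective. In that case $\LR$ fails, since the $\Sigma^1_2$ set $\HH$ is not $\HH$-Ramsey.
\end{thm}

So $\LR$ is false inside $L(\R)$, whatever large cardinals exist in the universe. In particular it follows neither from the Ramsey property nor from $\AD$, and the theorem of~\cite{HLZ} does not extend from the coideals of MAD families to semiselective coideals. The same example shows that the assertion about weakly compact cardinals quoted above is incorrect (Corollary~\ref{cor:levy}).

Our second theorem answers (2) within $\AD^+$, by showing that $\LR$ needs the full strength of real determinacy.

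\begin{thm}[$\ZF+\AD^+$]\label{thm:second}
The following are equivalent.
\begin{enumerate}[label=(\arabic*), font=\upshape]
\item $\AD_\R$.
\item $\LR$.
\item No semiselective coideal has tall complement.
\end{enumerate}
\end{thm}

The new part is that (3) implies (1). We also prove that (1) implies (2), because we need this for the definition of semiselectivity by dense sets and without the Axiom of Choice. We do not settle whether $\AD$ alone implies that all sets are Ramsey, or that there are no infinite MAD families. Theorem~\ref{thm:first} does show that a proof of the former cannot localize to all semiselective coideals.

The construction starts from a tree of infinite sets of height $\omega$, used by Hru\v s\'ak, Meza-Alc\'antara, Th\"ummel and Uzc\'ategui~\cite{HMTU} and modelled on an example of Farah~\cite{Farah}. Every node has a homogeneous child for each coloring of pairs. For semiselectivity, the tree must be continued through the countable ordinals. At a limit level we need one pseudo-intersection for each branch, and hence a cofinal $\omega$-sequence in the length of the branch. In the models we consider, such sequences cannot be chosen for all branches.

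We therefore continue only those branches which construct a cofinal sequence themselves, and show that there are enough of them. Given countably many dense sets, a branch can record sufficiently many reals to reconstruct these sets. The times at which it enters them then form the required sequence. This adapts the reshaping argument of Jensen and Solovay~\cite{JS}.

The recording is possible whenever all sets of reals are definable from ordinals, reals and one fixed parameter. By a theorem of Woodin, this is the situation under $\AD^+$ when $\AD_\R$ fails. When $\AD_\R$ holds, we combine Solovay's normal measure with the method used for universally Baire sets in~\cite{FMW,Farah}.

\section{Proof of the first main theorem}

We identify $\R$ with $2^\omega$ and with $\mathcal P(\omega)$. The $k$-th element of an infinite set $X\subseteq\omega$ is $X(k)$, and $X\subseteq^*Y$ means that $X\setminus Y$ is finite. For a finite set $s$, let $X/s$ be the set of elements of $X$ above all elements of $s$, and let $X/n=X/\{n\}$.

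\begin{defn}\label{def:semi}
A \emph{coideal} is a nonempty family $\HH\subseteq\infsub\omega$, closed under supersets, such that $X\cup Y\in\HH$ implies $X\in\HH$ or $Y\in\HH$. A set $D\subseteq\HH$ is \emph{dense open} if every member of $\HH$ has a subset in $D$, and every member of $\HH$ contained in a member of $D$ belongs to $D$. The coideal $\HH$ is \emph{semiselective} if for every sequence $(D_n)_{n\in\omega}$ of dense open sets and every $X\in\HH$, there is $Y\subseteq X$ in $\HH$ with $Y/n\in D_n$ for all $n\in Y$.
\end{defn}

Coideals are closed under finite modifications. If $Y\in\HH$ is homogeneous for $\HH$, then $\infsub Y\subseteq\HH$. Hence a coideal with tall complement is not $\HH$-Ramsey.

\begin{defn}
A \emph{string} is a function $b:\alpha\to\R$ with $\alpha<\omega_1$, and we write $|b|=\alpha$. A \emph{ladder} on a limit ordinal $\gamma>0$ is a strictly increasing $\omega$-sequence cofinal in $\gamma$. A \emph{ladder assignment} is a function $\lambda$, defined on some set of strings of nonzero limit length, such that $\lambda(b)$ is a ladder on $|b|$. Put
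\[
S_\lambda=\{b: b\text{ is a string and }b\res\gamma\in\dom\lambda\text{ for every nonzero limit }\gamma\le|b|\}.
\]
A set $E\subseteq S_\lambda$ is \emph{dense open} if it is closed under extensions in $S_\lambda$ and contains an extension of every member of $S_\lambda$. We call $\lambda$ \emph{distributive} if, for every sequence $(E_n)_{n\in\omega}$ of dense open sets, every member of $S_\lambda$ has an extension in $\bigcap_nE_n$.
\end{defn}

The set $S_\lambda$ is closed under initial segments, and $b\cat r\in S_\lambda$ for all $b\in S_\lambda$ and $r\in\R$.

\begin{lem}[$\ZF$]\label{lem:tree}
Every ladder assignment $\lambda$ determines a coideal $\HH_\lambda$ with tall complement. If $\lambda$ is distributive, then $\HH_\lambda$ is semiselective.
\end{lem}

\begin{proof}
Fix a recursive bijection $\pi:2^{<\omega}\to\omega$. For $T\in\infsub\omega$ and $r\in2^\omega$, put
\[
T^r=\{T(\pi(r\res k)):k\in\omega\},\qquad T^\ast=\{T(\pi(0^k\cat1)):k\in\omega\}.
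\]
The sets $T^r$ are pairwise almost disjoint infinite subsets of $T$. The set $T^\ast$ is infinite and meets each $T^r$ in at most one point. In particular $T\setminus T^\ast$ is infinite.

Through a recursive bijection between $[\omega]^2$ and $\omega$, regard each real $r$ as a coloring $c_r:[\omega]^2\to2$. The usual proof of Ramsey's theorem, always taking least elements and preferring color $0$, gives an arithmetical function $h$ such that $h(r,Z)$ is an infinite $c_r$-homogeneous subset of $Z$ for each infinite $Z$.

We define infinite sets $T_b$, for $b\in S_\lambda$, by recursion on $|b|$.
\begin{itemize}
\item $T_\emptyset=\omega$.
\item $T_{b\cat r}=h(r,(T_b)^r)$.
\item If $|b|$ is a nonzero limit and $\lambda(b)=(\gamma_n)_{n\in\omega}$, then $T_b(n)$ is the least element of $\bigcap_{k\le n}T_{b\res\gamma_k}$ above all $T_b(m)$ with $m<n$.
\end{itemize}
A simultaneous induction shows that the limit step makes sense and that
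\begin{equation}\label{eq:decreasing}
b\subseteq c\ \Longrightarrow\ T_c\subseteq^*T_b.
\end{equation}
If $b$ and $c$ are incomparable, they extend $d\cat r$ and $d\cat r'$ for some $d$ and some $r\ne r'$. Thus
\begin{equation}\label{eq:disjoint}
b,c\text{ incomparable}\ \Longrightarrow\ T_b\cap T_c\text{ is finite}.
\end{equation}
Define
\[
\HH_\lambda=\{X\subseteq\omega:\exists b\in S_\lambda\ (T_b\subseteq^*X)\}.
\]

\begin{claim}\label{claim:coideal}
$\HH_\lambda$ is a coideal with tall complement.
\end{claim}

\begin{claimproof}{\ref{claim:coideal}}
Suppose $T_b\subseteq^*X\cup Y$. Choose $r$ so that $c_r(\{m,n\})=0$ exactly when $m$ and $n$ are both in $X$ or both outside $X$. An infinite homogeneous set has color $0$, so $T_{b\cat r}$ is contained in $X$ or disjoint from it. Hence $X\in\HH_\lambda$ or $Y\in\HH_\lambda$. The other requirements on a coideal are clear.

Now let $X\in\HH_\lambda$, say $T_b\subseteq^*X$. We show that the infinite set $Y=X\cap(T_b)^\ast$ is not in $\HH_\lambda$. Suppose $T_c\subseteq^*Y$. By \eqref{eq:disjoint}, $c$ is comparable with $b$.
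\begin{itemize}
\item If $c\subseteq b$, then $T_b\subseteq^*(T_b)^\ast$ by \eqref{eq:decreasing}, which is false.
\item If $c\supseteq b\cat r$ for some $r$, then $T_c\subseteq^*(T_b)^r\cap(T_b)^\ast$, which is a finite set.
\end{itemize}
Both cases are impossible.
\end{claimproof}

\begin{claim}\label{claim:semi}
If $\lambda$ is distributive, then $\HH_\lambda$ is semiselective.
\end{claim}

\begin{claimproof}{\ref{claim:semi}}
Let $(D_n)_{n\in\omega}$ be dense open subsets of $\HH_\lambda$, and let $X\in\HH_\lambda$. Put
\[
E_n=\{b\in S_\lambda:\exists Y\in D_n\ (T_b\subseteq^*Y)\}.
\]
By \eqref{eq:decreasing}, $E_n$ is closed under extensions. Given $b\in S_\lambda$, take $Y\subseteq T_b$ in $D_n$ and $c$ with $T_c\subseteq^*Y$. By \eqref{eq:disjoint}, the strings $b$ and $c$ are comparable, and the longer one is in $E_n$. So $E_n$ is dense open.

By distributivity there is $b\in\bigcap_nE_n$ with $T_b\subseteq^*X$. For each $n$, let $g(n)$ be the least $m$ such that $T_b\setminus m\in D_n$. Choose $r$ so that, for $n<k$, we have $c_r(\{n,k\})=0$ exactly when $k\ge g(n)$. An infinite homogeneous set has color $0$. Let $Y=T_{b\cat r}\cap X$. Then $Y\in\HH_\lambda$, and for every $n\in Y$ we have $Y/n\subseteq T_b\setminus g(n)$. Hence $Y/n\in D_n$.
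\end{claimproof}

This proves the lemma.
\end{proof}

The next observation is how we verify distributivity.

\begin{lem}[$\ZF$]\label{lem:entry}
Let $(E_n)_{n\in\omega}$ be dense open subsets of $S_\lambda$. Let $b_0\subsetneq b_1\subsetneq\cdots$ be members of $S_\lambda$ with $b_{n+1}\in E_n$, and suppose that $b=\bigcup_nb_n$ has countable length. Define the \emph{entry times}
\[
\gamma_n=\min\{\gamma:b\res\gamma\in E_n\}.
\]
Then either some $b_k$ belongs to $\bigcap_nE_n$, or the entry times are cofinal in $|b|$. Moreover, if $b\in\dom\lambda$, then $b\in\bigcap_nE_n$.
\end{lem}

\begin{proof}
Each $\gamma_n$ is less than $|b|$. If all of them are at most $|b_k|$, then $b_k\in\bigcap_nE_n$. If $b\in\dom\lambda$, then $b\in S_\lambda$, because all its proper initial segments are in $S_\lambda$. It extends a member of each $E_n$, so it belongs to each $E_n$.
\end{proof}

For a string $b$, let $L[b]$ be the model constructed from the set $\{(\xi,n):n\in b(\xi)\}$, with its canonical wellordering. Note that $b\in L[b]$.

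\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $\lambda(b)$ be the least ladder on $|b|$ in $L[b]$, if there is one, and leave $\lambda(b)$ undefined otherwise. Write $S=S_\lambda$ and $\HH=\HH_\lambda$. By Lemma~\ref{lem:tree}, the following two claims suffice.

\begin{claim}\label{claim:sigma}
$\HH$ is $\Sigma^1_2$.
\end{claim}

\begin{claimproof}{\ref{claim:sigma}}
We show that $X\in\HH$ if and only if some countable transitive model $M$ of a fixed, sufficiently large finite part of $\ZF$ contains $X$ and satisfies ``$X\in\HH$''. This condition is $\Sigma^1_2$.

Suppose $M$ is such a model, with witness $b$. For each nonzero limit $\gamma\le|b|$, the class $L[b\res\gamma]^M$ is an initial segment of $L[b\res\gamma]$ in the canonical wellordering. So $M$ computes $\lambda(b\res\gamma)$ correctly. It follows that $b\in S$ and that $M$ computes $T_b$ correctly. Hence $X\in\HH$.

Conversely, let $b\in S$ and $T_b\subseteq^*X$. Every nonzero limit $\gamma\le|b|$ has cofinality $\omega$ in $L[b,X]$, so $|b|$ is countable there. Thus $L[b,X]$ satisfies ``$X\in\HH$''. Reflection and the L\"owenheim--Skolem theorem, applied inside $L[b,X]$, give the required $M$.
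\end{claimproof}

\begin{claim}\label{claim:LR}
If every set of reals belongs to $L(\R)$, then $\lambda$ is distributive.
\end{claim}

\begin{claimproof}{\ref{claim:LR}}
Let $(E_n)_{n\in\omega}$ be dense open subsets of $S$, and let $b_0\in S$. Strings are coded by reals, so both $S$ and the sequence $(E_n)_n$ belong to $L(\R)$. The axiom $\DC_\R$ passes to $L(\R)$, where it implies $\DC$. So we can take a countable $N\prec L_\theta(\R)$ containing $b_0$, $S$ and $(E_n)_n$, where $L_\theta(\R)$ satisfies a sufficiently large finite part of $\ZF$.

Let $\sigma=N\cap\R$. By condensation, the transitive collapse of $N$ is $L_\beta(\sigma)$ for some $\beta$. The length of a string in $N$ is a subset of $N$. Hence all its values and initial segments are in $N$, and the collapse fixes it. Therefore the collapse sends $(E_n)_n$ to $(E_n\cap N)_n$, and
\begin{equation}\label{eq:trace}
(E_n\cap N)_{n\in\omega}\in L_\beta(\sigma).
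\end{equation}

Enumerate $\sigma$ as $\{r_n:n\in\omega\}$. Using elementarity and an enumeration of $N$, choose recursively $b_{n+1}\in E_n\cap N$ extending $b_n\cat r_n$. Let $b=\bigcup_nb_n$. Then $|b|\le N\cap\omega_1$ is countable, and the range of $b$ is exactly $\sigma$. Thus $\sigma\in L[b]$, and so $L_\beta(\sigma)\in L[b]$. All proper initial segments of $b$ are in $N$. By \eqref{eq:trace}, the sequence of entry times of $b$ therefore belongs to $L[b]$.

Apply Lemma~\ref{lem:entry}. Either some $b_k$ lies in $\bigcap_nE_n$, or the entry times are cofinal in $|b|$. In the latter case $L[b]$ contains a ladder on $|b|$, so $b\in\dom\lambda$ and $b\in\bigcap_nE_n$. In both cases $b_0$ has an extension in $\bigcap_nE_n$.
\end{claimproof}

The theorem follows.
\end{proof}

In the corollaries below, $S$ and $\HH$ are the objects just constructed. We first answer Question~\ref{qst:main}(1).

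\begin{cor}
In Solovay's model, and in every model of $\ZF+\AD+V=L(\R)$, the $\Sigma^1_2$ coideal $\HH$ is semiselective and is not $\HH$-Ramsey.
\end{cor}

\begin{proof}
These models satisfy $V=L(\R)$ and $\DC$, the latter by~\cite{Solovay} and~\cite{Kechris}, respectively. Apply Theorem~\ref{thm:first}.
\end{proof}

The coideal $\HH$ can also be semiselective with respect to all dense sets of a universe with choice.

\begin{cor}[$\ZFC$]\label{cor:levy}
If the set of $\delta<\omega_1$ which have cofinality $\omega$ in $L$ is stationary, then $\HH$ is semiselective. This holds in the L\'evy collapse of any inaccessible cardinal over $L$.
\end{cor}

\begin{proof}
Every $b\in S$ has arbitrarily long extensions in $S$. Indeed, let $\alpha>|b|$ be countable and infinite, and let $r$ code a wellordering of type $\alpha$. Extend $b$ to a string $c$ of length $\alpha$ by the constant value $r$. Every $\gamma$ with $|b|<\gamma\le\alpha$ is countable in $L[c\res\gamma]$, so $c\in S$.

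Given dense open sets $(E_n)_n$ and $b_0\in S$, take a countable elementary submodel $N$ of a large $H(\theta)$ containing these objects, such that $\delta=N\cap\omega_1$ has cofinality $\omega$ in $L$. Choose an increasing sequence of strings $b_{n+1}\in E_n\cap N$, extending $b_0$, with lengths cofinal in $\delta$. Their union is in $\dom\lambda$, and hence in $\bigcap_nE_n$. So $\lambda$ is distributive, and Lemma~\ref{lem:tree} applies.

For the last statement, the L\'evy collapse of $\kappa$ has the $\kappa$-chain condition, so it preserves stationary subsets of $\kappa$.
\end{proof}

Taking the inaccessible cardinal to be weakly compact in $L$, we obtain a counterexample to the assertion of~\cite{DMU} quoted in the introduction. Mathias's argument for happy families uses a member of the coideal which is generic over an intermediate extension. Selectivity provides such a member, but semiselectivity need not.

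With a supercompact cardinal, every selective ultrafilter is $\mathcal P(\omega)/\mathrm{Fin}$-generic over $L(\R)$; this is a theorem of Todorcevic (see~\cite{Farah}). Determinacy in $L(\R)$ is not enough for this conclusion.

\begin{cor}
If $\ZF+\AD$ is consistent, then so is $\ZFC+\mathsf{CH}+\AD^{L(\R)}$ together with the existence of a selective ultrafilter $\UU$ for which some $\Sigma^1_2$ set is not $\UU$-Ramsey. This ultrafilter is not $\mathcal P(\omega)/\mathrm{Fin}$-generic over $L(\R)$.
\end{cor}

\begin{proof}
Force with $S$, ordered by extension, over a model of $\AD+V=L(\R)$. By Claim~\ref{claim:LR}, no reals are added. The union $B$ of the generic filter has length at most $\omega_1$, and by density every real is a value of $B$. So the extension satisfies $\ZFC+\mathsf{CH}$ and has the same $L(\R)$. Let
\[
\UU=\{X\subseteq\omega:\exists\alpha<|B|\ (T_{B\res\alpha}\subseteq^*X)\}.
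\]
This is a filter by \eqref{eq:decreasing}. If $B(\alpha)=r$, then $T_{B\res(\alpha+1)}$ is $c_r$-homogeneous. Hence $\UU$ is a selective ultrafilter. Since $\UU\subseteq\HH$ and $\HH$ has tall complement, no member of $\UU$ is homogeneous for $\HH$. Finally, $\UU$ misses the dense set $\infsub\omega\setminus\HH\in L(\R)$.
\end{proof}

The nonexistence of infinite MAD families is equiconsistent with $\ZFC$~\cite{HS}. In contrast, $\LR$ has large cardinal strength.

\begin{cor}[$\ZF+\DC_\R$]
If $\LR$ holds, even just for $\boldsymbol\Sigma^1_2$ sets and $\boldsymbol\Sigma^1_2$ coideals, then $\omega_1^{L[a]}<\omega_1$ for every real $a$.
\end{cor}

\begin{proof}
Suppose $\omega_1^{L[a]}=\omega_1$, and let $\lambda'(b)$ be the least ladder on $|b|$ in $L[a]$. Then $S_{\lambda'}$ consists of all strings, so $\lambda'$ is distributive by $\DC_\R$. As in Claim~\ref{claim:sigma}, the coideal $\HH_{\lambda'}$ is $\Sigma^1_2(a)$. Apply Lemma~\ref{lem:tree}.
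\end{proof}

\section{Proof of the second main theorem}

We take $\AD^+$ to include $\AD$ and $\DC_\R$. A set of reals is \emph{Suslin} if it is the projection $p[T]$ of a tree $T$ on $2\times\kappa$ for some ordinal $\kappa$. We use the following two known theorems.

\begin{thm}[Woodin; see \cite{CK,Larson}]\label{thm:woodin}
Assume $\ZF+\AD^+$. If $\AD_\R$ holds, then every set of reals is Suslin. If $\AD_\R$ fails, then $L(\mathcal P(\R))=L(A,\R)$ for some set of ordinals $A$.
\end{thm}

\begin{thm}[Solovay \cite{SolovayDC}]\label{thm:solovay}
Assume $\ZF+\AD_\R$. There is a countably complete ultrafilter $\mu$ on the set of countable subsets of $\R$ with the following properties.
\begin{itemize}
\item It is fine: $\{\sigma:x\in\sigma\}\in\mu$ for every real $x$.
\item It is normal: if $(C_x)_{x\in\R}$ is a family of members of $\mu$, then
\[
\{\sigma:\forall x\in\sigma\ (\sigma\in C_x)\}\in\mu.
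\]
\end{itemize}
\end{thm}

We also use the standard consequences of $\AD$ that every subset of a Polish space has the Baire property, and that a wellordered union of meager sets is meager.

Let $\HH$ now be an arbitrary semiselective coideal. If $D_u\subseteq\HH$ is dense open for every finite $u\subseteq\omega$, then each $X\in\HH$ has a subset $Y\in\HH$ such that
\begin{equation}\label{eq:diag}
Y/u\in D_u\quad\text{for every finite }u\subseteq Y.
\end{equation}
To see this, first shrink $X$ into $D_\emptyset$. Then apply semiselectivity to the dense open sets $\bigcap\{D_u:\max u=n\}$.

Let $\PP$ be the Mathias order of $\HH$. Its members are the pairs $(s,X)$ with $s$ finite, $X\in\HH$ and $X=X/s$. We put $(t,Y)\le(s,X)$ if $s$ is an initial segment of $t$, $Y\subseteq X$ and $t\setminus s\subseteq X$. The next lemma goes back to Mathias~\cite{Mathias} and Farah~\cite{Farah}. We give the proof to show that it needs no choice.

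\begin{lem}[$\ZF$]\label{lem:capture}
Let $(\DD_n)_{n\in\omega}$ be dense open subsets of $\PP$, and let $X\in\HH$. There is $Y\subseteq X$ in $\HH$ such that, for every $y\in\infsub Y$ and every $n$, some finite initial segment $t$ of $y$ satisfies $|t|\ge n$ and $(t,Y/t)\in\DD_n$.
\end{lem}

\begin{proof}
First fix one dense open $\DD\subseteq\PP$. Say that $Y\in\HH$ \emph{captures} a finite set $s$ if every $y\in\infsub{Y/s}$ has a finite, possibly empty, initial segment $v$ with $(s\cup v,Y/(s\cup v))\in\DD$. Say that $Y$ \emph{rejects} $s$ if no subset of $Y$ in $\HH$ captures $s$. Both properties depend only on $Y/s$ and pass to subsets in $\HH$.

\begin{claim}\label{claim:capture}
For every finite $s$, the sets which capture $s$ form a dense open subset of $\HH$.
\end{claim}

\begin{claimproof}{\ref{claim:capture}}
Let $X'\in\HH$. By \eqref{eq:diag}, there is $Y\subseteq X'/s$ in $\HH$ which captures or rejects $s\cup u$ for every finite $u\subseteq Y$. Suppose, towards a contradiction, that $Y$ rejects $s$.

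If $u\subseteq Y$ is finite and $Y$ rejects $s\cup u$, let
\[
C_u=\{n\in Y/u:Y\text{ captures }s\cup u\cup\{n\}\}.
\]
Then $C_u\notin\HH$, since otherwise $C_u$ would capture $s\cup u$. For all other $u$, let $C_u=\emptyset$. The members of $\HH$ disjoint from $C_u$ form a dense open set. So \eqref{eq:diag} gives $Z\subseteq Y$ in $\HH$ with $(Z/u)\cap C_u=\emptyset$ for every finite $u\subseteq Z$. By induction on $|u|$, the set $Y$ rejects $s\cup u$ for every finite $u\subseteq Z$.

Now take $(s\cup u,W)\le(s,Z)$ in $\DD$, where $u\subseteq Z$. Then $W\subseteq Y$, and $W$ captures $s\cup u$. This is a contradiction.
\end{claimproof}

Let $D_u$ be the set of members of $\HH$ which capture $u$ with respect to $\DD_{|u|}$, and take $Y\subseteq X$ as in \eqref{eq:diag}. Given $y\in\infsub Y$ and $n$, let $u$ consist of the first $n$ elements of $y$. Since $Y/u$ captures $u$ with respect to $\DD_n$, the required $t$ exists.
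\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We have already seen that (2) implies (3). It remains to show that (3) fails if $\AD_\R$ fails, and that (2) holds if $\AD_\R$ holds.

\medskip
\noindent\textbf{Case 1: $\AD_\R$ fails.}

By Theorem~\ref{thm:woodin}, there is a set $A$ such that every set of reals is ordinal definable from $A$ and a real. The rest of this case uses only this fact and $\DC_\R$.

The sets which are ordinal definable from $A$ and a string $b$ carry a wellordering that is uniformly definable from $A$ and $b$. Let $\lambda(b)$ be the least ladder on $|b|$ in this wellordering, if there is one.

\begin{claim}\label{claim:OD}
$\lambda$ is distributive.
\end{claim}

\begin{claimproof}{\ref{claim:OD}}
Let $(E_n)_{n\in\omega}$ be dense open subsets of $S_\lambda$, and let $c\in S_\lambda$. The sequence $(E_n)_n$ is coded by a set of reals, so it is ordinal definable from $A$ and some real $a$. Put $b_0=c\cat a$. Applying $\DC_\R$ to codes for strings, choose $b_{n+1}\in E_n$ properly extending $b_n$. The union $b$ of these strings has countable length.

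Since $a=b(|c|)$, the sequence of entry times of $b$ is ordinal definable from $A$ and $b$. If it is cofinal in $|b|$, then $b\in\dom\lambda$. By Lemma~\ref{lem:entry}, in either case $c$ has an extension in $\bigcap_nE_n$.
\end{claimproof}

By Lemma~\ref{lem:tree}, the coideal $\HH_\lambda$ is semiselective and has tall complement. So (3) fails.

\medskip
\noindent\textbf{Case 2: $\AD_\R$ holds.}

Let $\HH$ be semiselective, let $\PP$ be its Mathias order, and fix $\mu$ as in Theorem~\ref{thm:solovay}.

\begin{claim}\label{claim:clopen}
For every $\XX\subseteq\infsub\omega$ and every $X\in\HH$, there is $Y\subseteq X$ in $\HH$ such that $\XX\cap\infsub Y$ is clopen in $\infsub Y$.
\end{claim}

\begin{claimproof}{\ref{claim:clopen}}
By Theorem~\ref{thm:woodin}, there are trees $R_0,R_1$ on some $2\times\kappa$ with $p[R_0]=\XX$ and $p[R_1]=\R\setminus\XX$. For a real $z$, let $i$ be such that $z\in p[R_i]$, and let $f\in\kappa^\omega$ be leftmost with $(z,f)\in[R_i]$. Define
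\[
F_n(z)=(i,z\res n,f\res n).
\]
The values of $F_n$ lie in a wellordered set.

For countable $\sigma\subseteq\R$, let $\PP_\sigma=\{(s,W)\in\PP:W\in\sigma\}$, a countable set with the discrete topology. For $p\in\PP_\sigma$, let $\Omega_{\sigma,p}$ be the space of sequences $p=p_0\ge p_1\ge\cdots$ in $\PP_\sigma$. It is a nonempty closed subspace of $\PP_\sigma^\omega$, hence Polish. Each such sequence determines a real $z$, the union of the first coordinates of its terms. Say that $p$ \emph{$\sigma$-decides} $F_n$ with value $v$ if $F_n(z)=v$ for comeager many sequences in $\Omega_{\sigma,p}$.

The sequences in $\Omega_{\sigma,p}$ with a given initial part ending in $q$ form a basic open set. Deleting the earlier terms maps this set homeomorphically onto $\Omega_{\sigma,q}$ and does not change $z$. We obtain the following facts.
\begin{enumerate}[label=(\alph*)]
\item If $p$ $\sigma$-decides $F_n$, then every $q\le p$ in $\PP_\sigma$ does so with the same value.
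\item Every $p\in\PP_\sigma$ has an extension in $\PP_\sigma$ which $\sigma$-decides $F_n$. Indeed, some fiber of $F_n$ has nonmeager preimage in $\Omega_{\sigma,p}$, and this preimage is comeager in a basic open set.
\item If $p$ $\sigma$-decides $F_m$ and $F_n$ with values $v$ and $v'$, then some sequence in $\Omega_{\sigma,p}$ gives a real $z$ with $F_m(z)=v$ and $F_n(z)=v'$.
\end{enumerate}
Let
\[
\DD_n=\bigl\{p\in\PP:\{\sigma:p\in\PP_\sigma\text{ and }p\text{ $\sigma$-decides }F_n\}\in\mu\bigr\}.
\]
By (a) and fineness, $\DD_n$ is open. Suppose that some $p$ had no extension in $\DD_n$. By countable completeness, for each real $W$, for $\mu$-almost all $\sigma$, no condition $(t,W)\le p$ would $\sigma$-decide $F_n$. By normality and fineness, some $\sigma$ would then have $p\in\PP_\sigma$ while no extension of $p$ in $\PP_\sigma$ $\sigma$-decides $F_n$. This contradicts (b). So $\DD_n$ is dense.

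Take $Y\subseteq X$ as in Lemma~\ref{lem:capture}. By countable completeness, fix a single $\sigma$ such that, whenever $t\subseteq Y$ is finite and $(t,Y/t)\in\DD_n$, this condition belongs to $\PP_\sigma$ and $\sigma$-decides $F_n$.

Let $y\in\infsub Y$. For each $n$, let $t_n$ be the shortest initial segment of $y$ with $|t_n|\ge n$ and $(t_n,Y/t_n)\in\DD_n$. Every real $z$ arising from a sequence which starts with $(t_n,Y/t_n)$ satisfies $z\res n=y\res n$. So the decided value of $F_n$ has the form $(i_n,y\res n,f_n)$, with $(y\res n,f_n)\in R_{i_n}$. The conditions $(t_n,Y/t_n)$ are pairwise comparable. By (a) and (c), all $i_n$ equal $i_0$, and $f_m\subseteq f_n$ for $m<n$. Hence $y\in p[R_{i_0}]$.

Thus $y\in\XX$ if and only if $i_0=0$. Every $y'\in\infsub Y$ with initial segment $t_0$ yields the same $t_0$, and so the same $i_0$. Therefore membership in $\XX$ is locally constant on $\infsub Y$.
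\end{claimproof}

Let $\XX\subseteq\infsub\omega$ and $X\in\HH$. Apply Claim~\ref{claim:clopen} to the set $\HH$ itself, obtaining $Y\subseteq X$ in $\HH$. Since $Y\in\HH$ and $\HH\cap\infsub Y$ is open, there is an initial segment $t$ of $Y$ such that $t\cup(y/t)\in\HH$ for all $y\in\infsub Y$. As $\HH$ is closed under finite modifications, $\infsub Y\subseteq\HH$.

Apply the claim again to find an infinite $Y'\subseteq Y$ such that $\XX\cap\infsub{Y'}$ is clopen in $\infsub{Y'}$. By the Galvin--Prikry theorem~\cite{GP}, some infinite $Y''\subseteq Y'$ is homogeneous for $\XX$, and $Y''\in\HH$ by the choice of $Y$. Hence $\XX$ is $\HH$-Ramsey, and (2) holds.
\end{proof}

\end{document}
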